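# Star-finite coverings by balls: Asplund spaces, Klee's cardinal condition, and smooth bodies

Claude

*Autonomous unpublished manuscript*

**Abstract.** If an infinite-dimensional Banach space has a star-finite covering by closed balls, then its norm is maximally rough on an open part of the unit sphere. Hence no infinite-dimensional Asplund space has such a covering, under any equivalent norm. We also show that $\ell_1(\kappa)$ has such a covering exactly when $\kappa^{\aleph_0}=\kappa$, and that the least density of an infinite-dimensional $C(K)$ space having one is the continuum. In the opposite direction, every $c_0$-sum of separable spaces with $C^k$-smooth norms has a star-finite covering by $C^k$-smooth bounded symmetric bodies. These results solve two of the three problems posed by De Bernardi, Somaglia and Veselý.

## 1. Introduction

All spaces are real. A *ball* is a closed ball $B(x,r)$ with $r>0$, and $U(x,r)$ denotes the open ball. A *body* is a closed convex set with nonempty interior. A family is *star-finite* if each member meets only finitely many others. We write $\mathfrak c=2^{\aleph_0}$.

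### Previous results

Klee [K] covered $\ell_1(\kappa)$ by pairwise disjoint balls of radius one, for every infinite $\kappa$ with $\kappa^{\aleph_0}=\kappa$. As noted in [DSV], a construction of Marchese and Zanco [MZ] gives every Banach space a star-finite covering by bounded bodies.

De Bernardi, Somaglia and Veselý [DSV] proved two main results.

* **Non-existence.** An infinite-dimensional Banach space has no star-finite covering by balls if it is locally uniformly rotund (LUR), is uniformly Fréchet smooth, or has Kottman constant less than 2. They obtained the same conclusion under some related conditions on the norm, recalled in Section 3, and for $c_0(\Gamma)$ with its usual norm.
* **Existence.** The space $c_0(\Gamma)$ has a star-finite covering by Fréchet smooth, centrally symmetric, bounded bodies.

They asked [DSV, §3.4] whether an infinite-dimensional Banach space with a star-finite covering by balls can be **(P1)** separable, **(P2)** Fréchet smooth, or **(P3)** a $C(K)$ space.

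De Bernardi, Russo, Sezgek and Somaglia [DRSS] proved that $\ell_1(\kappa)$, for infinite $\kappa<\mathfrak c$, has no covering by balls in which each ball meets at most $n$ others, with $n$ fixed. They left the star-finite case open, even for $\ell_1$. For uncountable $\kappa$ of countable cofinality, a theorem of Koszmider and Szewczak [KS] excludes disjoint coverings of $\ell_1(\kappa)$ by unit balls. They also report an independent result of De Bernardi, Russo and Somaglia on disjoint tilings by balls for these cardinals.

### New results

**Theorem A.** *Let $X$ be an infinite-dimensional Banach space with a star-finite covering by balls. Then there is a nonempty relatively open set $O\subset S_X$ such that, for every $x\in O$ and $\varepsilon>0$, some sequence $(v_n)$ in $S_X$ satisfies*
$$\|x\pm v_n\|>2-\varepsilon,\qquad \|v_n-v_m\|>2-\varepsilon\quad(n\ne m).\tag{1}$$
*In particular, the norm is Fréchet differentiable at no point of $O$, and $X$ is not an Asplund space.*

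This answers (P2) negatively and contains the non-existence results of [DSV] listed above. Unlike those results, it gives an isomorphic obstruction. For example, it excludes every equivalent norm on a reflexive space, on a space with separable dual, or on a subspace of $c_0(\Gamma)$. By contrast, a renorming of $\ell_2(\mathfrak c)$ can be covered by balls with disjoint interiors [DRS].

Recall that $X$ is *octahedral* if, for every finite-dimensional subspace $E$ and every $\varepsilon>0$, there is $v\in S_X$ with $\|y+tv\|\ge(1-\varepsilon)(\|y\|+|t|)$ for all $y\in E$ and $t\in\mathbb R$. Examples are $L_1[0,1]$ and $\ell_1(\kappa)$ for infinite $\kappa$.

**Theorem B.**

(a) *Let $X$ be an octahedral Banach space, or let $X=C(K)$ with $K$ an infinite compact Hausdorff space. If $X$ has a star-finite covering by balls, then $\operatorname{dens}X\ge\mathfrak c$.*

(b) *The space $C(\{-1,1\}^{\mathfrak c})$, which has density $\mathfrak c$, is covered by pairwise disjoint balls of radius one.*

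(c) *For infinite $\kappa$, the space $\ell_1(\kappa)$ has a star-finite covering by balls if and only if $\kappa^{\aleph_0}=\kappa$.*

Part (b), a direct adaptation of Klee's construction, answers (P3) positively, and (a) shows that its density is optimal. Part (c) settles the case left open in [DRSS]. It shows in ZFC that Klee's hypothesis is necessary, even for star-finite coverings with arbitrary radii.

A bounded symmetric body is *$C^k$-smooth* if its Minkowski functional about its centre is $C^k$ away from the origin.

**Theorem C.** *Let $X=(\sum_{\gamma\in\Gamma}Y_\gamma)_{c_0}$, where $\Gamma$ is any nonempty set and the $Y_\gamma$ are separable Banach spaces.*

(a) *If $1\le k\le\infty$ and all $Y_\gamma$ have $C^k$-smooth norms, then $X$ has a star-finite covering by $C^k$-smooth, centrally symmetric, bounded bodies.*

(b) *If $|\Gamma|=1$, so that $X$ is an arbitrary separable Banach space, then $X$ has a star-finite covering by balls of norms of the form $(\alpha\|\cdot\|^2+\beta|\cdot|^2)^{1/2}$. Here $|\cdot|$ is a fixed continuous inner-product norm, while $\alpha>0$ and $\beta\ge0$ depend on the member.*

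Taking $Y_\gamma=\mathbb R$ improves the existence theorem of [DSV] from Fréchet to $C^\infty$ smoothness. By (b), $\ell_2$ has a star-finite covering by ellipsoids. A separable Banach space has an equivalent Fréchet smooth norm exactly when its dual is separable [DGZ]. Hence it has a star-finite covering by Fréchet smooth bounded symmetric bodies exactly when its dual is separable.

We do not settle (P1) in full. By Theorems A and B, a separable example would have nonseparable dual, would satisfy (1) on an open part of its sphere, and would be neither octahedral nor a $C(K)$ space.

**Sources of ideas.** Minimal subcoverings and Baire category arguments are used in this setting in [DSV] and [DRSS]. The study of three nearly touching balls goes back to [DV]. The new step in Theorem A is to choose the meeting point of the three balls after the second ball is known. Theorem C develops the use of shrinking balls and flat directions in [DSV], replacing finite-dimensional compactness by total boundedness in a weaker norm.

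## 2. Singular points

In Sections 2–4, $X$ is an infinite-dimensional Banach space and $\mathcal B$ is a star-finite covering of $X$ by balls. Let $\mathcal B(x)$ be the finite family of members containing $x$.

Since $\mathcal B$ is point-finite, the intersection of a chain of subcoverings is a subcovering. By Zorn's lemma we may therefore assume that $\mathcal B$ is minimal. Then each member has a point lying in no other member. Point-finiteness also gives $|\mathcal B|\le\operatorname{dens}X$, since every ball meets every dense set.

A point is *singular* for a family if each of its neighbourhoods meets infinitely many members. Let $S$ be the set of singular points of $\mathcal B$. Let $S_\rho\subset S$ be the set of singular points of the subfamily of balls of radius at least $\rho$. All these sets are closed.

**Lemma 1.** *Let $x\in X$ and $A=\bigcup\mathcal B(x)$. There is a convex weakly open set $W\ni x$ such that:*

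(i) *every member meeting $W$ either contains $x$ or misses $A$;*

(ii) $W\cap A\cap S=W\cap\partial A$;

(iii) *if $G$ is connected, $x\in G\subset W$ and $G\not\subset A$, then $G$ meets $A\cap S$.*

*Consequently, every member of $\mathcal B$ meets $S$.*

*Proof.* Only finitely many members meet $A$ without containing $x$. Separating each of them from $x$ by the Hahn–Banach theorem gives $W$ satisfying (i).

By (i), the open set $W\cap\operatorname{int}A$ meets only members of $\mathcal B(x)$, so it misses $S$. On the other hand, a point $y\in W\cap\partial A$ is a limit of points of $W\setminus A$. These points lie in members that miss $A$, and hence do not contain $y$. As the members are closed, $y$ is singular. This proves (ii). In (iii), $G$ meets $\partial A$, so (ii) applies.

Finally, given $B\in\mathcal B$, choose $x$ with $\mathcal B(x)=\{B\}$. Apply (iii) to $G=W$, which is unbounded. ∎

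Call $(B,V)$ a **patch** if $B\in\mathcal B$, the set $V$ is open and meets $\partial B$, and every member meeting $V\setminus B$ misses $B$.

For a patch we have $V\cap\partial B\subset S$, by the argument used for (ii). If $V'\subset V$ is open and meets $\partial B$, then $(B,V')$ is again a patch. When working with one patch, we may translate and dilate the whole covering so that $B=B_X$.

**Lemma 2.** *If an open set $U$ meets $S$, then there is a patch $(B,V)$ with $V\subset U$.*

*Proof.* Choose $x\in U\cap S$ with $|\mathcal B(x)|$ least possible. Take $A$ and $W$ from Lemma 1, and fix $B\in\mathcal B(x)$. By (ii), $x\in\partial A$, so $x\in\partial B$.

If $y\in U\cap W\cap\partial A$, then $y\in S$ by (ii) and $\mathcal B(y)\subset\mathcal B(x)$ by (i). The choice of $x$ forces $\mathcal B(y)=\mathcal B(x)$. Thus
$$U\cap W\cap\partial A\subset B.$$
Assume $B=B_X$. For small $\eta>0$, the set
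$$V=\{tu/\|u\|:\ |t-1|<\eta,\ \|u-x\|<\eta\}$$
is an open neighbourhood of $x$ contained in $U\cap W$. The set $V\setminus B$ is connected, being a continuous image of $(1,1+\eta)\times U(x,\eta)$. It misses $\partial A$, and it contains a point outside $A$ because $x\in\partial A$. Hence it misses $A$. By (i), every member meeting $V\setminus B$ misses $A$, and therefore misses $B$. ∎

The next lemma needs no assumption on the cardinality of $\mathcal B$.

**Lemma 3.** *There are $\rho>0$ and an open set $U_0$ such that $\emptyset\ne U_0\cap S\subset S_\rho$.*

*Proof.* Suppose not. Then every $S_{1/n}$ is nowhere dense in the nonempty complete metric space $S$.

Let $U$ be an open set meeting $S$, and let $\varepsilon>0$. We claim that there is an open set $U'$ meeting $S$ such that $\overline{U'}\subset U$, $\operatorname{diam}U'\le\varepsilon$, and $U'$ meets no member of radius at least $\varepsilon$.

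By Baire's theorem, choose $x\in(U\cap S)\setminus\bigcup_nS_{1/n}$, and put $A=\bigcup\mathcal B(x)$. There are distinct members $B_j$ missing $A$ with $\operatorname{dist}(x,B_j)\to0$. Their radii tend to zero, by the choice of $x$.

Take an open neighbourhood $N$ of $x$ with $\overline N\subset U$ and $\operatorname{diam}N\le\varepsilon$. Since $x\notin S_\varepsilon$, we can shrink $N$ so that every member of radius at least $\varepsilon$ meeting $N$ contains $x$. Put $U'=N\setminus A$. This set contains $B_j$ for large $j$, so it meets $S$ by Lemma 1. The claim follows.

Apply the claim repeatedly, starting from $X$, with $\varepsilon=1,1/2,1/3,\dots$. By completeness, the resulting nested sets have a common point. That point belongs to no member of $\mathcal B$, a contradiction. ∎

Fix $\rho$ and $U_0$ as in Lemma 3. They are transformed along with the covering whenever we normalise a patch.

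## 3. Proof of Theorem A

**Proposition 4.** *Let $(B_X,V)$ be a patch with $V\subset U_0$. For every $x\in V\cap S_X$ and $\varepsilon>0$, there is a sequence $(v_n)$ in $S_X$ satisfying (1).*

*Proof.* We use the following elementary fact. Let $D=B(c,r)$, let $0<s<\min\{r,1\}$, and suppose that $y\notin D$ and $\operatorname{dist}(y,D)<s^2$. Then the unit vector $w=(c-y)/\|c-y\|$ satisfies
$$B(y+sw,\ s-s^2)\subset D,\tag{2}$$
because $\|y+sw-c\|=\|y-c\|-s<r+s^2-s$. Recall also that two balls are disjoint exactly when the distance between their centres exceeds the sum of their radii.

We have $V\cap S_X\subset S_\rho$. Choose $0<s<\min\{\rho,1/2,\varepsilon/3\}$ with $B(x,3s)\subset V$.

Since $x\in S_\rho$, there is a member $D_0$ of radius at least $\rho$ that misses $B_X$ and meets $U(x,s^2)$. By (2), there is $u\in S_X$ with
$$B(x+su,\ s-s^2)\subset D_0.$$
Disjointness from $B_X$ gives $\|x+su\|>1+s-s^2$. Now put
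$$p=(1-s)x+su.$$
Then $1-s^2<\|p\|\le1$ and $\|p-x\|\le2s$. The point $q=p/\|p\|$ therefore satisfies $\|q-p\|<s^2$ and lies in $V\cap S_X\subset S_\rho$.

Consequently, infinitely many members of radius at least $\rho$ meet $U(p,s^2)$. By star-finiteness, we can choose pairwise disjoint members $D_1,D_2,\dots$ among them, all missing $B_X\cup D_0$. Since $p\in B_X$, none of them contains $p$. By (2), there are $v_n\in S_X$ with
$$B(p+sv_n,\ s-s^2)\subset D_n\qquad(n\ge1).$$
We now use the three disjointness relations.

* Since $D_n\cap D_m=\emptyset$, we get $\|v_n-v_m\|>2-2s$ for $n\ne m$.
* Since $D_n\cap D_0=\emptyset$ and $(p+sv_n)-(x+su)=s(v_n-x)$, we get $\|x-v_n\|>2-2s$.
* Since $D_n\cap B_X=\emptyset$, we get
$$1+s-s^2<\|p+sv_n\|\le(1-s)+s\|p+v_n\|.$$
Thus $\|p+v_n\|>2-s$, and so $\|x+v_n\|>2-3s$.

As $3s<\varepsilon$, this proves (1). ∎

*Proof of Theorem A.* Lemma 2 gives a patch $(B,V)$ with $V\subset U_0$. Normalise it and put $O=V\cap S_X$. Proposition 4 gives (1).

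For $0<t\le1$ and $v\in S_X$ we have $\|x\pm tv\|\ge\|x\pm v\|-(1-t)$. Hence
$$\sup_{v\in S_X}\min\{\|x+tv\|,\|x-tv\|\}=1+t\qquad(x\in O,\ 0<t\le1).\tag{3}$$
Fréchet differentiability at $x$ would give $\|x+tv\|+\|x-tv\|=2+o(t)$ uniformly in $v\in S_X$, contrary to (3). The norm of an Asplund space is Fréchet differentiable on a dense set, hence by homogeneity on a dense subset of the sphere. So $X$ is not Asplund. ∎

**Comparison with [DSV].** Every hypothesis in the corollary concluding [DSV, §3.1] is incompatible with the conclusion of Theorem A. First, (1) says that the Kottman constant is 2. The other hypotheses imply that a dense set of points $x\in S_X$ are Fréchet smooth or have one of the following two properties.

* The set $\{y\in S_X:\|x+y\|\ge2-\varepsilon\}$ has diameter less than 2 for some $\varepsilon>0$. This includes LUR points. For $x\in O$, however, this set contains both $v_1$ and $-v_1$.
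* There is $f\in S_{X^*}$ such that $x-y\in B_X$ for all sufficiently small $y$ with $f(y)\ge\|y\|/7$ ("cone smoothness"). Fix $w\in S_X$ with $f(w)\ge1/2$. For $v\in S_X$ with $f(v)\le0$, the choice $y=t(w/2-v)$ gives $\|x+tv\|\le1+t/2$ for small $t$, uniformly in $v$. By (3), $x\notin O$.

## 4. Proof of Theorem B

**Lemma 5.** *Suppose that $X$ is octahedral or $X=C(K)$. If $(B,V)$ is a patch with $V\subset U_0$, then $V\setminus B$ meets $S$.*

*Proof.* Suppose not, and assume $B=B_X$. Choose $x_0\in V\cap S_X$ and $0<\delta<1$ with $B(x_0,3\delta)\subset V$. Put $x=(1+\delta/2)x_0$. Let $B(c_i,r_i)$, $1\le i\le n$, be the members containing $x$. They all miss $B_X$.

Take $W$ from Lemma 1 for $x$. The weak neighbourhood $W\setminus B_X$ of $x$ contains $x+Z$ for some closed subspace $Z$ of finite codimension. The convex set $x+2\delta B_Z$ lies in $W\cap(V\setminus B_X)$, so it misses $S$. By Lemma 1(iii), it is contained in $\bigcup_iB(c_i,r_i)$. We obtain a contradiction by finding $z\in B_Z$ such that
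$$\|x+2\delta z-c_i\|>r_i\qquad(1\le i\le n).\tag{4}$$

*The octahedral case.* Since $x_0\notin B(c_i,r_i)$, we have $\|x-c_i\|>r_i-\delta/2$. Let $E=\operatorname{span}\{x-c_i:i\le n\}$, and fix $m>\operatorname{codim}Z$ and $0<\eta<1$. Applying octahedrality $m$ times gives unit vectors $w_1,\dots,w_m$ with
$$\Big\|y+\sum_jt_jw_j\Big\|\ge(1-\eta)\Big(\|y\|+\sum_j|t_j|\Big)\qquad(y\in E,\ t_j\in\mathbb R).$$
These vectors are linearly independent, so their span contains a unit vector $z=\sum_jt_jw_j\in Z$. As $\sum_j|t_j|\ge1$,
$$\|x+2\delta z-c_i\|\ge(1-\eta)(r_i+3\delta/2).$$
For small $\eta$, this gives (4).

*The case $X=C(K)$.* The open set $\Omega=\{|x_0|>1-\delta\}$ contains no isolated point of $K$. Indeed, suppose $k\in\Omega$ is isolated. Define $y(k)=\operatorname{sgn}x_0(k)$ and $y=(1-\delta)x_0$ elsewhere. Then $y\in V\cap S_X$, but $\min_\pm\|y\pm v\|\le2-\delta$ for every $v\in S_X$. This contradicts Proposition 4.

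Since $\|c_i\|>1+r_i$, there are a sign $\sigma_i$ and a nonempty open set $\Omega_i$ on which $\sigma_ic_i>1+r_i$. On this set $\sigma_ix>1$, so $\Omega_i\subset\Omega$. Every nonempty open subset of $\Omega$ is infinite, so we may shrink the $\Omega_i$ to be pairwise disjoint.

The continuous functions vanishing outside $\Omega_i$ form an infinite-dimensional space, which therefore contains a unit vector $z_i\in Z$. After changing its sign if necessary, $z_i(k_i)=-\sigma_i$ at some $k_i\in\Omega_i$. Then $z=\sum_iz_i\in B_Z$, and
$$\sigma_i(c_i-x-2\delta z)(k_i)>1+r_i-(1+\delta/2)+2\delta>r_i.$$
This gives (4). ∎

Call an open set *admissible* if it is contained in $U_0$ and meets $S$. Every admissible set contains the closure of an admissible set of arbitrarily small diameter.

*Proof of (a).* We show that every admissible set $U$ contains two admissible sets such that no member of $\mathcal B$ meets both.

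Take a patch $(B,V)$ with $V\subset U$, assume $B=B_X$, and fix $x\in V\cap S_X$. By (3), for sufficiently small $t>0$ there is $v\in S_X$ such that $a_\pm=\|x\pm tv\|>1$ and both points $x_\pm=(x\pm tv)/a_\pm$ lie in $V$. The convex combination
$$\frac{a_+x_++a_-x_-}{a_++a_-}=\frac{2x}{a_++a_-}$$
lies in the interior of $B_X$. Hence $x_\pm$ have open neighbourhoods $V_\pm\subset V$ such that every segment from $V_+$ to $V_-$ meets $B_X$. The sets $V_\pm\setminus B_X$ are admissible by Lemma 5. A member meeting both would meet $B_X$ by convexity, contrary to the definition of a patch.

Iterating, we obtain a binary tree of admissible sets, with the closure of each child contained in its parent and diameters tending to zero. Each branch determines a point, and no member contains the points of two different branches. Therefore $\operatorname{dens}X\ge|\mathcal B|\ge\mathfrak c$. ∎

*Proof of (b).* Let $K=\{-1,1\}^{\mathfrak c}$, with coordinate functions $\pi_\gamma$. By the Stone–Weierstrass theorem, each continuous function on $K$ depends on countably many coordinates. Thus we can enumerate $C(K)$ as $(x_\alpha)_{\alpha<\mathfrak c}$.

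We choose unit balls recursively. At step $\alpha$, do nothing if $x_\alpha$ is already covered. Otherwise, choose a coordinate $\gamma$ on which neither $x_\alpha$ nor any earlier centre depends. This is possible since $|\alpha|+\aleph_0<\mathfrak c$. Add the ball $B(x_\alpha+\pi_\gamma,1)$, which contains $x_\alpha$. For each earlier centre $c$,
$$\|x_\alpha+\pi_\gamma-c\|=\|x_\alpha-c\|+1>2.$$
The resulting balls are pairwise disjoint and cover $C(K)$. ∎

*Proof of (c).* Sufficiency is Klee's theorem. For necessity, let $X=\ell_1(\kappa)$. By (a), $\kappa\ge\mathfrak c$. We show that every admissible set $U$ contains a family of admissible sets, indexed by a set of size $\kappa$, such that each member of $\mathcal B$ meets only countably many of them.

Take a patch $(B,V)$ with $V\subset U$, and assume $B=B_X$. Choose $x\in V\cap S_X$ and $0<t<1$ with $B(x,3t)\subset V$. For each of the $\kappa$ indices $\alpha\notin\operatorname{supp}x$, put
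$$x_\alpha=(1-t)x+te_\alpha\in S_X,\qquad G_\alpha=U(x_\alpha,t)\setminus B_X.$$
We have $U(x_\alpha,t)\subset V$, so $G_\alpha$ is admissible by Lemma 5.

Suppose that a member $B(c,r)$ contains some $y\in G_\alpha$ and that $c(\alpha)=0$. Then it also contains $y'=y-y(\alpha)e_\alpha$. But $\|y'-(1-t)x\|\le\|y-x_\alpha\|<t$, so $y'\in B_X$. This contradicts the definition of a patch. Hence $B(c,r)$ meets $G_\alpha$ only when $\alpha$ belongs to the countable set $\operatorname{supp}c$.

Iterate as in (a), now with a $\kappa$-branching tree. Each $\sigma\in\kappa^{\mathbb N}$ determines a point $y_\sigma$. The nodes met by a fixed member form a countably branching tree, so that member contains $y_\sigma$ for at most $\mathfrak c$ values of $\sigma$. Therefore
$$\kappa^{\aleph_0}\le|\mathcal B|\cdot\mathfrak c\le\kappa.\qquad∎$$

## 5. Proof of Theorem C

For a finite set $F\subset\Gamma$, let $X_F$ be the subspace of vectors supported in $F$, and let $P_F$ be the coordinate projection onto it. Choose sequences $(f_{\gamma,i})_{i\ge1}$ in $B_{Y_\gamma^*}$ with $\|y\|=\sup_if_{\gamma,i}(y)$ for all $y\in Y_\gamma$. For finitely supported $x$, put
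$$|x|^2=\sum_\gamma\sum_i2^{-i}f_{\gamma,i}(x_\gamma)^2.$$
On each $X_F$ this is a continuous inner-product norm with two properties:

* $\|\cdot\|$-bounded sets are $|\cdot|$-totally bounded, since the tails of the series are uniformly small on them;
* each function $x\mapsto\|x_\gamma\|$ is $|\cdot|$-lower semicontinuous, being a supremum of $|\cdot|$-continuous functionals.

Put $a_j=1+2^{-j}$ for $j\ge-1$. For $j\ge0$, choose a convex nondecreasing $C^\infty$ function $\varphi_j$ on $[0,\infty)$ that vanishes on $[0,a_j]$ and satisfies $\varphi_j(a_{j-1})>1$. List the pairs $(m,n)$ with $1\le n\le m$ in lexicographic order, as steps $j=1,2,\dots$. Set $R_{m,n}=m4^{m-n}$.

At each step we add a star-finite family of bodies, all disjoint from the bodies of earlier steps. Let $C_j$ be the union of all bodies added up to step $j$. We maintain three conditions.

**(I)** If $x,x'\in X$ differ only in coordinates where both have norm at most $a_j$, then $x\in C_j$ if and only if $x'\in C_j$.

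**(II)** For every finite $G\subset\Gamma$, the set $C_j\cap X_G$ is closed in $(X_G,|\cdot|)$.

**(III)** If step $j\ge1$ is $(m,n)$, then $C_j$ contains every $x$ with at most $n$ nonzero coordinates and $\|x\|\le R_{m,n}$.

At step 0, take the single body $C_0=\{x:\sum_\gamma\varphi_0(\|x_\gamma\|)\le1\}$. It contains $0$ and satisfies (I) and (II).

### The inductive step

Let step $j$ be $(m,n)$. Write $C=C_{j-1}$, $a=a_{j-1}$ and $R=R_{m,n}$. We first note:
$$\text{if }\|x\|\le4R\text{ and fewer than }n\text{ coordinates of }x\text{ have norm}>a,\text{ then }x\in C.\tag{5}$$
Indeed, by (I) we may replace all coordinates of norm at most $a$ by zero. If $n=1$, the result is $0\in C$. If $n>1$, apply (III) to the preceding step $(m,n-1)$, using $R_{m,n-1}=4R$.

Choose a convex nondecreasing $C^\infty$ function $\psi$ on $[0,\infty)$ with
$$\psi(0)=0,\qquad n\psi(2R)\le\tfrac12,\qquad\psi(t)>1\ \text{ for }t>3R.$$
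For part (a), take $\psi$ vanishing on $[0,2R]$. For part (b), bodies will be added only when $n=1$, and we then take $\psi(t)=t^2/(9R^2)$.

For each $n$-element set $F\subset\Gamma$, let $d_F$ be the $|\cdot|$-distance in $X_F$ to the nonempty closed set $C\cap X_F$. For every $l\in\mathbb Z$, choose a finite $2^{l-2}$-net, with respect to $|\cdot|$, inside
$$\{x\in X_F:\ \|x\|\le R,\ 2^l\le d_F(x)<2^{l+1}\}.$$
These sets are empty for large $l$. Let $N_F$ be the union of the nets, and put $\delta_z=d_F(z)/2$ for $z\in N_F$. Then:

**(N1)** Every $x\in X_F\setminus C$ with $\|x\|\le R$ satisfies $|x-z|\le\delta_z/2$ for some $z\in N_F$.

**(N2)** For every $\eta>0$, only finitely many $z\in N_F$ have $\delta_z\ge\eta$.

For all these $F$ and all $z\in N_F$, add the set $D_{F,z}=\{x:\Phi_{F,z}(x-z)\le1\}$, where
$$\Phi_{F,z}(h)=\frac{|P_Fh|^2}{\delta_z^2}+\sum_{\gamma\in F}\psi(\|h_\gamma\|)+\sum_{\gamma\notin F}\varphi_j(\|h_\gamma\|).$$
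The last sum is locally finite on $X$. Thus $\Phi_{F,z}$ is continuous, convex and even, and it vanishes at zero. So $D_{F,z}$ is a body symmetric about $z$. Every $x\in D_{F,z}$ satisfies
$$\delta_z\le d_F(P_Fx)\le3\delta_z,\qquad\|P_Fx\|\le4R,\qquad\|x_\gamma\|<a\quad(\gamma\notin F).\tag{6}$$
In particular, the body is bounded.

*Disjointness and star-finiteness.* Let $x\in D_{F,z}$. By (6), $P_Fx\notin C$, and then (I) for $C$ gives $x\notin C$. So the new bodies miss all earlier ones. Applying (5) to $P_Fx$ and using (6), we also get
$$F=\{\gamma:\|x_\gamma\|>a\}.\tag{7}$$
Hence new bodies with different sets $F$ are disjoint. If $D_{F,z}$ meets $D_{F,z'}$, then $\delta_{z'}\ge\delta_z/3$ by (6). For fixed $z$, (N2) allows only finitely many such $z'$. The new family is therefore star-finite.

*Condition (I).* It holds for $C$ with threshold $a_j$, because $a_j<a$. Suppose that $x\in D_{F,z}$ and that $x'$ differs from $x$ as in (I). By (7), all changed coordinates lie outside $F$. Their contributions to $\Phi_{F,z}$ are zero both before and after the change. So $x'\in D_{F,z}$.

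*Condition (II).* Let $x^i\in C_j\cap X_G$ converge to $x\in X_G$ in $|\cdot|$. If infinitely many $x^i$ lie in $C$, then $x\in C$. Otherwise, note that $D_{F,z}$ can meet $X_G$ only if $F\subset G$, by (7). Passing to a subsequence, we may thus assume that $x^i\in D_{F,z_i}$ for a fixed $F\subset G$.

If some $z$ occurs infinitely often among the $z_i$, lower semicontinuity gives $x\in D_{F,z}$. If not, then $\delta_{z_i}\to0$ by (N2). In that case (6) gives $d_F(P_Fx)=0$, so $P_Fx\in C$. Lower semicontinuity and (6) also give $\|x_\gamma\|\le a$ for $\gamma\notin F$. By (I) for $C$, we conclude that $x\in C$.

*Condition (III).* Let $\|x\|\le R$. If $x$ has fewer than $n$ nonzero coordinates, use (5). If $x\in X_F\setminus C$ for an $n$-element set $F$, choose $z$ by (N1). Then
$$\Phi_{F,z}(x-z)\le\tfrac14+n\psi(2R)<1.$$
This completes the induction.

### Conclusion

The family of all bodies is star-finite, since each step is star-finite and bodies from different steps are disjoint.

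To see that it covers $X$, take $x\in X$ and let $F=\{\gamma:\|x_\gamma\|>1\}$, a finite set. Choose an integer $m$ larger than both $\|x\|$ and the size of $F$. If step $j$ is $(m,m)$, then $P_Fx\in C_j$ by (III). Since $a_j>1$, (I) gives $x\in C_j$.

In part (a), $\psi$ and $\varphi_j$ vanish near zero, so each defining function $\Phi$, including that of $C_0$, is $C^k$ on $X$. If $\Phi(h)=1$, convexity and $\Phi(0)=0$ give $\Phi'(h)h\ge1$. The implicit function theorem, applied to $\Phi(h/\mu)=1$, shows that the Minkowski functional $\mu$ is $C^k$ away from zero.

In part (b), $C_0$ is a ball of the original norm. Every other body has the form
$$\Big\{x:\ \frac{|x-z|^2}{\delta_z^2}+\frac{\|x-z\|^2}{9R^2}\le1\Big\},$$
as required. ∎
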